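\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,times}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Evec}{{\bf E}}
\newcommand{\Ovec}{{\bf O}}
\newcommand{\Uvec}{{\bf U}}
\newcommand{\uvec}{{\bf u}}
\newcommand{\vvec}{{\bf v}}
\newcommand{\xvec}{{\bf x}}
\newcommand{\Xvec}{{\bf X}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\def\qed{\hfill\rule{6pt}{7pt}\par\bigskip}

\begin{document}

\title{A SHORT PROOF OF LOCAL MINIMALITY\\
FOR THE OVALS OF BENGURIA AND LOSS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a loop $\gamma$ in $\R^3$ with length $2\pi$ and curvature
$\kappa$, and denote by $e_0(\gamma)$ the ground state energy of the
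periodic operator $-\frac{d^2}{ds^2}+\kappa^2$. This energy equals $1$
on a family of planar ovals containing the circle. Burchard and Thomas
proved that these ovals are local minimizers. We give a short,
self-contained proof of their theorem. In a frame that turns with the
oval, the second variation reduces to a scalar inequality, which follows
from the Cauchy-Schwarz inequality and a telescoping sum. The argument
needs neither elliptic integrals nor the existence of a global minimizer,
and it applies to all loops that are uniformly close to an oval.
\end{abstract}

%*********************************************************
\section{Introduction}
\label{sec:intro}

Let $\gamma$ be a {\em loop}, by which we mean a closed curve of length
$2\pi$ in $\R^3$ whose unit tangent $\Uvec(s)$, as a function of arc
length, lies in the Sobolev space $H^1$ of $2\pi$-periodic functions. Thus
\begin{equation}\label{eq:closed}
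|\Uvec(s)|\equiv 1\ ,\qquad \int_0^{2\pi}\Uvec(s)\,ds=0\ ,
\end{equation}
and the curvature is $\kappa=|\Uvec'|$. The ground state energy of the
Schr\"odinger operator $H_\gamma=-d^2/ds^2+\kappa^2$ is
\begin{equation}\label{eq:ezero}
e_0(\gamma)=\inf_{0\ne\Phi\in H^1}
\frac{\int_0^{2\pi}\bigl\{(\Phi')^2+\kappa^2\Phi^2\bigr\}\,ds}
{\int_0^{2\pi}\Phi^2\,ds}\ .
\end{equation}
Since $\kappa^2$ is integrable and $H^1$ embeds compactly into the
continuous functions, the infimum is attained. Passing to the absolute
value, we may take the minimizer to be nonnegative. One has $e_0=1$ for
the circle and, more generally, for the family $\cF$ of {\em ovals}. These
are the loops with tangent $\Uvec_0=\Xvec_0/|\Xvec_0|$, where
\begin{equation}\label{eq:ellipse}
\Xvec_0(s)=\cos(s)\,\vvec_1+\sin(s)\,\vvec_2\ ,
\qquad \mbox{$\vvec_1,\vvec_2$ linearly independent.}
\end{equation}

Burchard and Thomas \cite[Theorem 1.1]{BT} proved that a small deformation
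of an oval raises $e_0$, unless the deformed loop is again an oval. The
purpose of this article is to prove their theorem by an elementary
argument that takes about two pages.

The question goes back to Benguria and Loss \cite{BL}, who conjectured that
$e_0\ge 1$, proved that $e_0\ge 1/2$, and related the problem to a
Lieb-Thirring inequality. Better lower bounds were found by Linde
\cite{L1,L2} and by Suragan \cite{S1}. Bernstein and Mettler \cite{BM}
described the projective symmetry that generates $\cF$ from the circle.
Denzler \cite{D} showed that a global minimizer exists and is planar,
convex and analytic. Very recently, Suragan \cite{S2} proved the full
conjecture, including the cases of equality.

We therefore know of two earlier proofs of local minimality. The one in
\cite{BT} reduces the second variation, by means of a Green's function, to
a $3\times 3$ matrix of double integrals. The positivity of this matrix
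rests on an identity between elliptic integrals that was first found
numerically. The proof in \cite{S2} gives the stronger, global result. It
takes Denzler's existence and regularity theorem as its starting point, and
analyzes the Euler-Lagrange equation in Levi-Civita coordinates with a
comparison lemma for ordinary differential equations. We use none of these
ingredients.

As in \cite{BL,BT}, we combine a trial function $\Phi$ and the tangent into
an {\em orbit} $\Xvec=\Phi\Uvec$. Since $\Uvec\cdot\Uvec'=0$, the quotient
in Eq.~(\ref{eq:ezero}) equals $\int|\Xvec'|^2/\int|\Xvec|^2$. Comparing it
with $1$ amounts to finding the sign of
\begin{equation}\label{eq:L}
\cL(\Xvec)=\int_0^{2\pi}\bigl\{|\Xvec'(s)|^2-|\Xvec(s)|^2\bigr\}\,ds\ .
\end{equation}
We will prove the following form of the theorem.

\begin{theorem}\label{thm:main}
Let $\gamma_0\in\cF$ have tangent $\Uvec_0$. Then $e_0(\gamma_0)=1$, and
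there exists $\delta>0$ such that every loop $\gamma$ whose tangent
satisfies $\|\Uvec-\Uvec_0\|_{L^2}<\delta$ has
$$
e_0(\gamma)\ge e_0(\gamma_0)\ ,
$$
with equality only if $\gamma\in\cF$.
\end{theorem}

In \cite{BT}, the same conclusion is stated, for $|\mu|$ small, for a
family of loops $\gamma_\mu$ whose tangents have an expansion
$\Uvec_0+\mu\uvec_1+\mu^2\uvec_2+o(\mu^2)$ in $H^1$. These tangents converge
to $\Uvec_0$ in $L^2$, so that statement is contained in
Theorem~\ref{thm:main}. In fact, it suffices that $\gamma$ be uniformly close
to $\gamma_0$, because an integration by parts gives
$\|\Uvec-\Uvec_0\|_{L^2}^2=2\int_0^{2\pi}(\gamma-\gamma_0)\cdot\Uvec_0'\,ds$.

In Section~\ref{sec:ellipse}, we first show that $\cL$ is positive on the
$\pi$-periodic variations that keep the loop closed to first order. Written
as a complex multiple of the ellipse $\Xvec_0$, such a variation is
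controlled by its normal component, and the closure condition becomes a
geometric series in the Fourier coefficients of that component. The theorem
then follows by compactness. Only the $\pi$-periodic part of the orbit needs
to be examined, so the directions tangent to $\cF$, in which the second
variation vanishes, never enter.

Several ideas are borrowed. Using the constraint and the Cauchy-Schwarz
inequality to control the negative Fourier modes is the strategy of
\cite{BT}. Writing a variation as a multiple of a known solution is Jacobi's
classical device. The tangent angle serves as the independent variable in
\cite{L1}, and our change of variables is an instance of the symmetry in
\cite{BM}. Wirtinger's inequality is applied to centrally symmetric loops in
\cite[Section 4]{BM}. What we add is the reduction to the scalar
Lemma~\ref{lem:scalar}, its proof, and the direct passage to a full
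neighborhood of the oval.

%*********************************************************
\section{Elliptical orbits}
\label{sec:ellipse}

Identify $\R^3$ with $\C\times\R$. After shifting $s$ so that $|\Xvec_0|$ is
largest at $s=0$, and rotating, we may assume that the orbit in
Eq.~(\ref{eq:ellipse}) lies in $\C$ and has the form
$$
\Xvec_0(s)=\alpha\cos s+i\beta\sin s=\Phi_0(s)\,e^{i\theta(s)}\ ,
\qquad \alpha\ge\beta>0\ ,
$$
with $\Phi_0=|\Xvec_0|$ and $\theta(0)=0$. Then $\Uvec_0=e^{i\theta}$, and
$$
\overline{\Xvec}_0\Xvec_0'=\Phi_0\Phi_0'+i\alpha\beta\ ,\qquad
(\Phi_0\Phi_0')'=|\Xvec_0'|^2-\Phi_0^2\ .
$$
In particular, $\theta'=\alpha\beta/\Phi_0^2>0$. Since also
$\theta(s+\pi)=\theta(s)+\pi$, we can use $\theta$ in place of $s$ as the
variable on the circle. A dot will denote $d/d\theta$.

For any complex-valued function $w=p+iq$ in $H^1$, the product rule and the
two identities above give
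$$
|(w\Xvec_0)'|^2-|w\Xvec_0|^2
=\Phi_0^2\,|w'|^2+2\alpha\beta\,(pq'-qp')
+\bigl(|w|^2\Phi_0\Phi_0'\bigr)'\ .
$$
We integrate over the circle, use $\int pq'=-\int qp'$, change the variable
to $\theta$, and complete the square. The result is
\begin{equation}\label{eq:square}
\cL(w\Xvec_0)=\alpha\beta\int_0^{2\pi}
\bigl\{(\dot p-2q)^2+\dot q^2-4q^2\bigr\}\,d\theta\ .
\end{equation}

The closure condition in Eq.~(\ref{eq:closed}) involves the map
$\nu(\Xvec)=\Xvec/|\Xvec|$, whose derivative at $\Xvec_0$ is given by
$D\nu(\Xvec_0)\xvec=\bigl(\xvec-(\xvec\cdot\Uvec_0)\Uvec_0\bigr)/\Phi_0$.

\begin{prop}\label{prop:positive}
Let $\xvec\in H^1$ be a nonzero $\pi$-periodic function with values in
$\R^3$, such that
\begin{equation}\label{eq:linear}
\int_0^{2\pi}D\nu(\Xvec_0)\,\xvec\,ds=0\ .
\end{equation}
Then $\cL(\xvec)>0$.
\end{prop}

\noindent{\sc Proof.}\
Write $\xvec=(w\Xvec_0,z)$ with $w=p+iq$, so that
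$\cL(\xvec)=\cL(w\Xvec_0)+\cL(z)$. The function $z$ is $\pi$-periodic, while
$p$ and $q$, like $\Xvec_0$, change sign under a shift by $\pi$. Since
$D\nu(\Xvec_0)\xvec=(iqe^{i\theta},z/\Phi_0)$, Eq.~(\ref{eq:linear}) says that
\begin{equation}\label{eq:components}
\int_0^{2\pi}q\cos\theta\,ds=\int_0^{2\pi}q\sin\theta\,ds
=\int_0^{2\pi}\frac{z}{\Phi_0}\,ds=0\ .
\end{equation}

If $z\ne0$, then $z$ takes both signs, and so has at least two zeros in
$[0,\pi)$. These zeros and their translates by $\pi$ cut the circle into arcs
of length $\ell<\pi$. On each such arc,
$\int (z')^2\ge(\pi/\ell)^2\int z^2$. Hence $\cL(z)>0$ unless $z=0$.

For the planar part, set $r=(\alpha-\beta)/(\alpha+\beta)\in[0,1)$ and
$$
h=\beta\cos\theta-i\alpha\sin\theta
=\frac{\alpha+\beta}{2}\,e^{-i\theta}\bigl(1-re^{2i\theta}\bigr)\ .
$$
Since $\cos\theta=\alpha\cos(s)/\Phi_0$ and $\sin\theta=\beta\sin(s)/\Phi_0$,
we have $|h|^2=\alpha^2\beta^2/\Phi_0^2=\alpha\beta\,\theta'$, that is,
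$\overline h\,ds=\alpha\beta\,d\theta/h$. By Eq.~(\ref{eq:components}),
$\int q\overline h\,ds=0$, and therefore
\begin{equation}\label{eq:geometric}
\int_0^{2\pi}\frac{q\,e^{i\theta}}{1-re^{2i\theta}}\,d\theta=0\ .
\end{equation}
Lemma~\ref{lem:scalar} below now shows that the right hand side of
Eq.~(\ref{eq:square}) is positive if $q\ne0$. If $q=0$, it is positive unless
$p$ is constant, in which case $p=0$ because $p(s+\pi)=-p(s)$. Hence
$\cL(w\Xvec_0)>0$ unless $w=0$.
\qed

It remains to supply the scalar inequality.

\begin{lemma}\label{lem:scalar}
Let $0\le r<1$, and let $q\in H^1$ be a nonzero real-valued function that
satisfies $q(\theta+\pi)=-q(\theta)$ and Eq.~(\ref{eq:geometric}). Then
$\int_0^{2\pi}(\dot q^2-4q^2)\,d\theta>0$.
\end{lemma}

\noindent{\sc Proof.}\
Since $q$ is real and has only odd Fourier modes, it is determined by the
coefficients $c_k=\int_0^{2\pi}q\,e^{i(2k+1)\theta}\,d\theta$ for $k\ge0$.
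By Parseval's identity,
$$
\pi\int_0^{2\pi}(\dot q^2-4q^2)\,d\theta=S-3|c_0|^2\ ,\qquad
\mbox{where}\quad S=\sum_{k\ge1}\bigl((2k+1)^2-4\bigr)|c_k|^2\ .
$$
Expanding the geometric series in Eq.~(\ref{eq:geometric}) gives
$c_0=-\sum_{k\ge1}r^kc_k$. In particular $S>0$, for otherwise all the $c_k$
would vanish. By the Cauchy-Schwarz inequality,
$$
|c_0|^2\le S\sum_{k\ge1}\frac{r^{2k}}{(2k+1)^2-4}
\le\frac{r^2S}{4}\sum_{k\ge1}\Bigl(\frac1{2k-1}-\frac1{2k+3}\Bigr)
=\frac{r^2S}{3}\ .
$$
Thus $S-3|c_0|^2\ge(1-r^2)S>0$.
\qed

\noindent{\sc Proof of Theorem~\ref{thm:main}.}\
Every orbit $\Phi\Uvec_0$ has the form $p\Xvec_0$ with $p$ real. By
Eq.~(\ref{eq:square}) with $q=0$,
\begin{equation}\label{eq:ground}
\cL(p\Xvec_0)\ge0\ ,\quad\mbox{with equality exactly when $p$ is constant.}
\end{equation}
This shows that $e_0(\gamma_0)=1$.

Suppose that no $\delta$ has the stated property. Then there are loops
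$\gamma_j\notin\cF$ with $e_0(\gamma_j)\le1$ whose tangents $\Uvec_j$ converge
to $\Uvec_0$ in $L^2$. Let $\Phi_j\ge0$ be a minimizer in
Eq.~(\ref{eq:ezero}) for $\gamma_j$, normalized by
$\|\Phi_j\|_{L^2}=\|\Phi_0\|_{L^2}$. The orbits $\Xvec_j=\Phi_j\Uvec_j$
satisfy $\cL(\Xvec_j)\le0$, and so they are bounded in $H^1$. Along a
subsequence, they converge weakly in $H^1$ and uniformly to a limit $\Xvec$
with $\cL(\Xvec)\le0$. From $\Xvec_j=|\Xvec_j|\Uvec_j$ we get
$\Xvec=|\Xvec|\Uvec_0$, and Eq.~(\ref{eq:ground}) together with the
normalization forces $\Xvec=\Xvec_0$. For $j$ large, $\Xvec_j$ therefore has
no zeros, and $\Uvec_j=\nu(\Xvec_j)$.

Split $\Xvec_j=\Ovec_j+\Evec_j$ into its odd and even Fourier modes, so that
$\Xvec_j(s+\pi)=-\Ovec_j(s)+\Evec_j(s)$. Then $\Ovec_j\to\Xvec_0$ and
$\Evec_j\to0$ uniformly, and
$$
\cL(\Ovec_j)+\cL(\Evec_j)=\cL(\Xvec_j)\le0\ .
$$
By Wirtinger's inequality, $\cL(\Ovec_j)\ge0$, with equality only if
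$\Ovec_j$ is a combination of $\cos s$ and $\sin s$. It follows that
$\cL(\Evec_j)\le0$. It also follows that $\Evec_j\ne0$, since otherwise
$\Xvec_j$ would be such a combination without zeros, and $\gamma_j$ would
belong to $\cF$. The functions $\xvec_j=\Evec_j/\|\Evec_j\|_{L^2}$ are thus
well defined and bounded in $H^1$. Along a further subsequence, they converge
weakly in $H^1$ and uniformly to a $\pi$-periodic function $\xvec$ with
\begin{equation}\label{eq:limit}
\|\xvec\|_{L^2}=1\ ,\qquad \cL(\xvec)\le0\ .
\end{equation}

Finally, we use that $\gamma_j$ is closed. Since $\nu$ is an odd map, we have
for $j$ large
\begin{eqnarray*}
0=\int_0^{2\pi}\bigl\{\Uvec_j(s)+\Uvec_j(s+\pi)\bigr\}\,ds
&=&\int_0^{2\pi}\bigl\{\nu(\Ovec_j+\Evec_j)-\nu(\Ovec_j-\Evec_j)\bigr\}\,ds\\
&=&\int_0^{2\pi}\!\!\int_{-1}^1D\nu(\Ovec_j+t\Evec_j)\,\Evec_j\,dt\,ds\ .
\end{eqnarray*}
Here $\Ovec_j+t\Evec_j$ converges, uniformly in $s$ and $t$, to the nowhere
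vanishing orbit $\Xvec_0$. Dividing by $\|\Evec_j\|_{L^2}$ and letting
$j\to\infty$, we see that $\xvec$ satisfies Eq.~(\ref{eq:linear}).
Proposition~\ref{prop:positive} gives $\cL(\xvec)>0$, which contradicts
Eq.~(\ref{eq:limit}).
\qed

\noindent{\bf Remark}: The proof works for loops in $\R^n$ for any $n\ge2$,
since each coordinate orthogonal to the plane of the oval can be treated like
$z$. The number $\delta$ that it produces depends on $\gamma_0$. The collapsed
limits of $\cF$, which correspond to $r=1$, are not part of the theorem; they
are studied separately in \cite[Section 3]{BT} and in \cite{S2}.

%*********************************************************
\begin{thebibliography}{9}

\bibitem{BL} R.~D. Benguria and M.~Loss, Connection between the
Lieb-Thirring conjecture for Schr\"odinger operators and an isoperimetric
problem for ovals on the plane. {\em Contemp. Math.} {\bf 362} (2004),
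53--61.

\bibitem{BM} J.~Bernstein and T.~Mettler, One-dimensional projective
structures, convex curves and the ovals of Benguria \& Loss.
{\em Comm. Math. Phys.} {\bf 336} (2015), 933--952. arXiv:1403.8000.

\bibitem{BT} A.~Burchard and L.~E. Thomas, On an isoperimetric inequality
for a Schr\"odinger operator depending on the curvature of a loop.
{\em J. Geom. Anal.} {\bf 15} (2005), 543--563. arXiv:math/0505123.

\bibitem{D} J.~Denzler, Existence and regularity for a curvature dependent
variational problem. {\em Trans. Amer. Math. Soc.} {\bf 367} (2015),
3829--3845. arXiv:1301.6322.

\bibitem{L1} H.~Linde, A lower bound for the ground state energy of a
Schr\"odinger operator on a loop. {\em Proc. Amer. Math. Soc.} {\bf 134}
(2006), 3629--3635. arXiv:math-ph/0508023.

\bibitem{L2} H.~Linde, An improved bound for the ground state of a
Schr\"odinger operator on a loop. Preprint (2025), arXiv:2504.20229.

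\bibitem{S1} D.~Suragan, An improved bound for the ovals problem.
Preprint (2026), arXiv:2609.10775.

\bibitem{S2} D.~Suragan, A proof of the ovals conjecture.
Preprint (2026), arXiv:2611.31665.

\end{thebibliography}

\end{document}
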